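\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{bigtheorem}{Theorem}
\newtheorem{bigcorollary}[bigtheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bt}{\mathbf{t}}
\DeclareMathOperator{\curl}{curl}
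\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{int}

\title{A Runge Theorem for Beltrami Fields\\ with Nonconstant Proportionality Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A force-free field is a divergence-free vector field that is proportional to its curl. If the proportionality factor is constant, the equation is linear and is known to have the Runge approximation property. We prove a Runge theorem for the nonlinear equation, in which the factor is an unknown function. Let $K\subset\R^3$ be a compact set with connected complement. Every smooth force-free field near $K$ with no field line trapped in $K$ is a limit, in $W^{1,p}$ for all finite $p$, of smooth force-free fields on the whole space whose factors are uniformly bounded. Trapped lines are allowed if the factor equals a nonzero constant near them. No smallness, symmetry or analyticity is assumed. The electric current is conserved and so cannot be cut off outside $K$. We carry it to infinity along thin filaments, which are held in place by a large Beltrami field that is negligible on $K$.
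\end{abstract}

\tableofcontents

\section{Introduction}

Runge's theorem says that a function holomorphic near a compact planar set with connected complement is a uniform limit of entire functions. The same question can be put to any partial differential equation: is every local solution close to a global one? A positive answer means that global existence places no hidden constraint on local behaviour, and it turns robust local constructions into global ones.

In this paper we take up this question for \emph{force-free fields}, also called generalized Beltrami fields. These are the pairs $(v,f)$, consisting of a vector field and a function on an open subset of $\R^3$, that satisfy
\begin{equation}\label{ff}
\curl v=fv,\qquad \Div v=0 .
\end{equation}
They are the steady Euler flows with constant Bernoulli function. They are also the standard model of the magnetic field of the solar corona, where $fv$ is the electric current. When the factor $f$ is a constant $\lambda$, we call $v$ a \emph{$\lambda$-Beltrami field}. Our main result is a Runge theorem for \eqref{ff} with variable factor.

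\subsection{The Runge approximation problem}

For linear elliptic equations, Lax \cite{Lax} and Malgrange \cite{Mal} showed that the Runge property is dual to unique continuation. We shall use the following classical case of their theory.

\begin{theorem}\label{helm}
Let $\lambda\neq0$ be real and let $L\subset\R^3$ be compact with connected complement. Any solution of $(\Delta+\lambda^2)h=0$ near $L$ is the limit, in $C^\infty$ on a neighbourhood of $L$, of finite linear combinations of plane waves $\cos(\lambda\,\omega\cdot x+\theta)$ with $|\omega|=1$.
\end{theorem}

Enciso and Peralta-Salas \cite{EP12,EP15} proved the corresponding theorem for $\lambda$-Beltrami fields, and used it to construct steady Euler flows with knotted vortex lines and tubes. They pass from the Helmholtz equation to the Beltrami equation with the operator
\begin{equation}\label{Pi}
\Pi:=\frac{1}{2\lambda^2}\curl(\curl+\lambda),
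\end{equation}
which maps solutions of the former to solutions of the latter. Recent linear results include those of Cia\'s and Kalmes \cite{CK} for Whitney jets and of Higaki and Sueur \cite{HS} for linearized magnetohydrodynamics.

For nonlinear equations the duality argument is unavailable. A solution given by Theorem \ref{helm} is typically enormous away from $L$, so the nonlinear terms cannot be treated there as a perturbation. A Runge theorem for the $p$-Laplace equation has been obtained very recently in \cite{pLap}.

\subsection{A Runge problem for force-free fields}

Taking the divergence in \eqref{ff} gives $v\cdot\nabla f=0$. The system therefore couples an elliptic equation for $v$ to a transport equation for $f$. One cannot make it linear by prescribing $f$, because for most functions $f$ there is no nonzero solution, even locally \cite{EP16,ClK}.

The standard existence theory, which goes back to Grad and Rubin \cite{GR}, produces solutions with small current in bounded or exterior domains \cite{Bin,BA,KNW}. On the whole space there are symmetric solutions with nonconstant factor, such as the vortex rings of \cite{Abe}. The work closest to ours is that of Enciso, Poyato and Soler \cite{EPS}. They perturb $\lambda$-Beltrami fields into force-free fields with nonconstant factor on the complement of a small ball, on whose boundary the added current begins and ends. In their theorem the factor is close to a constant and the ball has to be removed. We are not aware of any earlier Runge theorem for \eqref{ff} with variable factor.

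Since $f$ is transported, the lines that never leave $K$ play a special role.

\begin{definition}
Let $v$ be a smooth vector field near a compact set $K$. A point of $K$ is {\bf trapped} if the integral curve of $v$ through it stays in $K$ for all real times.
\end{definition}

\subsection{Main results}

\begin{bigtheorem}\label{main}
Let $K\subset\R^3$ be compact with connected complement, let $(v,f)$ be a smooth force-free field near $K$, and let $\lambda\in\R\setminus\{0\}$. Assume that no point of $K$ is trapped or, more generally, that $f=\lambda$ near the set of trapped points. Then there are an open set $O\supset K$ and smooth force-free fields $(u_k,f_k)$ on $\R^3$ such that $\sup_k\|f_k\|_{L^\infty(\R^3)}<\infty$ and
\[
u_k\to v\ \text{ in } W^{1,p}(O),\qquad f_k\to f\ \text{ in } L^p(O)
\]
for every $p<\infty$. In particular, $u_k\to v$ in $C^\alpha(K)$ for all $\alpha<1$. On compact subsets of $O\setminus\supp(f-\lambda)$ the convergence holds in $C^\infty$.
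\end{bigtheorem}

A small closed ball about a point where $v\neq0$ contains no trapped point, and a finite disjoint union of closed balls has connected complement. Hence we have:

\begin{bigcorollary}
Given germs of smooth nonvanishing force-free fields at finitely many distinct points, there is a sequence of smooth force-free fields on $\R^3$ that converges to each germ uniformly on a fixed neighbourhood of its base point.
\end{bigcorollary}

To describe the proof, write $g:=f-\lambda$, so that \eqref{ff} becomes $(\curl-\lambda)v=gv$. We refer to the source $gv$ as the \emph{current}. It is divergence-free, so we decompose it into currents carried by curves, and estimate their fields by integrating a kernel along the curves. Fields of this kind are used by Enciso and Valero \cite{EV} in the case of small loops. The difficulty here is that the curves must be integral curves of the total field, all the way to infinity.

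In Section \ref{sec:linear} we enclose $K$ in a polyhedron $D$ and study a model problem, in which the current leaving $D$ runs to infinity along prescribed curves. We show by unique continuation that the linearization of this problem is onto, modulo finitely many entire $\lambda$-Beltrami fields.

In Section \ref{sec:guide} we construct an entire $\lambda$-Beltrami field $P$, the guide field, which is negligible on $D$. Just outside $D$ it gathers the outgoing and incoming lines into many thin filaments, and it then leads them along the prescribed curves. Where the guide field has strength $m$, a filament has radius of order at most $m^{-1/2}$ and generates a field of order at most $m^{1/2}$. This is why the nonlinearity cannot push the filament off its course. Flushing vorticity with a large solution of a linear equation is an idea from Coron's return method \cite{Cor}.

In Section \ref{sec:fixed} we combine these ingredients in a fixed point scheme of Grad--Rubin type.

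The theorem has two limitations. We do not obtain convergence in $C^1$ where $f$ varies, and we do not treat general factors on trapped lines. Remarks \ref{rem:C1} and \ref{rem:trap} show where these restrictions come from. We also give no bound on the growth of $u_k$. Nonzero force-free fields on $\R^3$ never have finite energy \cite{Nad}.

\section{Controlling the linearized equation from infinity}\label{sec:linear}

In Section \ref{sub:poly} we set up the model problem, and in Section \ref{sub:lin} we linearize it. The linearized equation is solved in Section \ref{sub:solve}.

We call a vector field on $\R^3$ \emph{tame} if it is continuous and divergence-free and its curl is locally bounded. We use the following standard facts (see \cite[Chapters 3 and 7]{BCD}). A tame field $u$ is in $W^{1,p}_{\rm loc}$ for $p<\infty$ and is locally log-Lipschitz, with bounds that depend only on local bounds for $u$ and $\curl u$. It has a unique local flow $\varphi^t_u$, which preserves volume, is locally H\"older continuous, and depends continuously on $u$. Its integral curves will be called \emph{lines}.

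Volume preservation has two consequences. On the union of arcs issuing from a transverse plane one has $dx=|u\cdot n|\,dA\,dt$, and we call $|u\cdot n|\,dA$ the \emph{flux}. Also, the lines that meet a given segment fill a null set, since they spend a time $\gtrsim r$ in its $r$-neighbourhood, whose volume is $O(r^2)$.

\subsection{Choosing a polyhedron and extending currents to infinity}\label{sub:poly}

The set $\supp g$ is invariant under the flow of $v$ and contains no trapped point. By compactness there are $T>0$ and a compact neighbourhood $K_1$ of $K$ such that no line of $v$ in $\supp g$ stays in $K_1$ for a time $T$. In particular, $v\neq0$ on $K_1\cap\supp g$.

\begin{lemma}\label{poly}
There is a compact polyhedron $D$ with Lipschitz boundary and connected complement such that $K\subset\Int D$ and $D\subset\Int K_1$. Its faces $F_j$ are convex polygons, and $v$ is transverse to every closed face that meets $\supp g$.
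\end{lemma}

\begin{proof}
This is a variant of Thurston's jiggling lemma \cite{Thu}. Take a smooth compact domain $\{\phi\le0\}$ with the required inclusions and connected complement, where $0$ is a regular value of $\phi$ and $\phi=1$ near infinity. Scale a fixed periodic triangulation of $\R^3$ to mesh $h$. Let $\tilde\phi$ be piecewise linear with vertex values $\phi(p)+\eta h\omega_p$, where the $\omega_p$ are independent and uniform in $[-1,1]$. If $\eta$ is small and fixed and $h$ is small, then $\nabla\tilde\phi$ is close to $\nabla\phi$. Hence $\{\tilde\phi=0\}$ is a Lipschitz graph over $\{\phi=0\}$ along the gradient lines of $\phi$. Put $D=\{\tilde\phi\le0\}$.

In each simplex $\sigma\subset K_1$ that meets $\supp g$, choose a point $x_\sigma\in\supp g$. The number $v(x_\sigma)\cdot\nabla\tilde\phi|_\sigma$ is an affine function of four of the $\omega_p$, with a coefficient of size $\gtrsim\eta$. So it lies in $[-\kappa,\kappa]$ with probability at most $p_0=C\kappa/\eta$. Each of these events is independent of all but $N_0$ of the others, where $N_0$ does not depend on $h$. The Lov\'asz local lemma \cite{EL} states that if $4p_0N_0\le1$, then with positive probability none of them occurs. This holds for a small $\kappa$ independent of $h$, and almost surely no vertex value is zero. Then $|v\cdot\nabla\tilde\phi|\ge\kappa-Ch>0$ on all these simplices.
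\end{proof}

Let $S:=D\cap\supp g$, and let $n_j$ be the outer normal of $F_j$. A face is \emph{active} if it meets $S$. An active face is an \emph{outflow} face if $v\cdot n_j>0$ on it and an \emph{inflow} face if $v\cdot n_j<0$. The \emph{edges} are the sides of the polygons $F_j$.

\begin{lemma}\label{shadow}
For each neighbourhood $S'$ of $S$ there is $\e_0>0$ with the following property. If $u$ is continuous and $|u-v|\le\e_0$ on $D$, then every arc of a line of $u$ that lies in $D$ and passes within $\e_0$ of $S$ is contained in $S'$ and lasts a time at most $2T$.
\end{lemma}

\begin{proof}
By Gronwall's inequality, for times up to $T$ in either direction the arc stays within $C\e_0$ of a line of $v$ through $S$. Meanwhile that line lies in $K_1\cap\supp g$, which it cannot do for a time $T$. Points of $\supp g$ close to $D$ are close to $S$, by compactness.
\end{proof}

We always take $S'$ so small that it meets only active faces.

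Next we fix smooth proper embeddings $\Psi_j:F_j\times[0,\infty)\to\R^3$, called \emph{pipes}. Their images for $t>0$ are disjoint from each other and from $D$, and
\begin{equation}\label{pipe}
\Psi_j(y,t)=y+tn_j+t\,a_j(y,t)\ \text{ for small }t,\qquad
\partial_t\Psi_j=e_3\ \text{ for large }t,
\end{equation}
where $a_j\perp n_j$. To obtain them, push each face outward by the flow of $\nabla\phi$ while contracting it toward its barycentre, and reparametrize by height near $t=0$. Then continue the resulting small polygons along disjoint arcs in the connected set $\R^3\setminus D$. The pipes are bi-Lipschitz. We fix a half-cylinder $\mathcal C=\{x_1^2+x_2^2\le R_0^2,\ x_3\ge-R_0\}$ that contains the unit neighbourhood of $D$ and of the pipes.

With $r=|x|$, consider the two fundamental solutions of $-(\Delta+\lambda^2)$
\[
\Gamma_0=\frac{\cos\lambda r}{4\pi r},\qquad
\Gamma=\Gamma_0+\partial_3\frac{\sin\lambda r}{4\pi\lambda r}
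=\Big(1+\frac{x_3}r\Big)\frac{\cos\lambda r}{4\pi r}-\frac{x_3\sin\lambda r}{4\pi\lambda r^3}.
\]
The second one decays faster in the downward direction:
\begin{equation}\label{kernel}
|\Gamma|+|\nabla\Gamma|\le C(r^{-2}+r^{-1})\ \text{ on }\R^3,\qquad
|\Gamma|+|\nabla\Gamma|\le C_R\,r^{-2}\ \text{ if }|x_1|,|x_2|,x_3\le R .
\end{equation}
Let $J$ be a locally bounded divergence-free field supported in $\mathcal C$, with $\int_{B(0,r)}|J|=O(r)$ as $r\to\infty$. By \eqref{kernel}, the integrals in
\[
\cB J:=(\curl+\lambda)(\Gamma*J)
\]
converge absolutely. Truncating $J$ at a large height shows that $\Div(\Gamma*J)=0$. Therefore $\cB J$ is tame and $(\curl-\lambda)\cB J=J$.

Let $\cJ$ be the space of bounded divergence-free fields on $\Int D$. Each $J\in\cJ$ has a normal trace $J\cdot n\in L^\infty(\partial D)$ of norm at most $\|J\|_\infty$. For an oriented curve $\gamma$, write $[\gamma]$ for the distribution $A\mapsto\int_\gamma A\cdot dx$. We extend $J$ along the pipes and take the field it generates:
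\begin{equation}\label{ext}
\cE J:=1_DJ+\sum_j\int_{F_j}(J\cdot n_j)(y)\,[\Psi_j(y,\cdot)]\,dA(y),\qquad \cS J:=\cB\cE J .
\end{equation}
The field $\cE J$ is bounded and divergence-free on $\R^3$, and \eqref{kernel} gives
\begin{equation}\label{Sbound}
|\cS J(x)|\le C\|J\|_\infty\log(2+|x|),\qquad x\in\mathcal C .
\end{equation}
If a bounded sequence in $\cJ$ tends to zero weakly-$*$, then so do its normal traces and its extensions. Its image under $\cS$ then tends to zero pointwise, and uniformly on $D$ by equicontinuity. In particular, $\cS:\cJ\to C(D)$ is compact.

\subsection{Linearizing the transport of the factor}\label{sub:lin}

Let $u$ be $v$, or a tame field close to $v$ on $D$. For $x\in\Int D$, let $(-t_u^-(x),t_u^+(x))$ be the time interval of the maximal arc of the line through $x$ in $\Int D$. If the closure of this arc meets $S$, then by Lemma \ref{shadow} it has endpoints $x_-$ and $x_+$ on active faces, and we put $\tilde g_u(x):=g(x_-)$. Otherwise we put $\tilde g_u(x):=0$. Since $\tilde g_u$ is constant on arcs, $\tilde g_uu\in\cJ$. Since $v\cdot\nabla g=0$, in both cases
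\begin{equation}\label{transport}
\tilde g_u(x)-g(x)=-\int_{-t_u^-(x)}^0\big((u-v)\cdot\nabla g\big)(\varphi^t_ux)\,dt .
\end{equation}

Let $\cX$ be the Banach space of continuous fields on $D$ that are divergence-free in $\Int D$, with the supremum norm $\|\cdot\|$. For $w\in\cX$ define
\[
\dot g[w](x):=-\int_{-t_v^-(x)}^0(w\cdot\nabla g)(\varphi_v^tx)\,dt,\qquad
\dot J[w]:=gw+\dot g[w]\,v,\qquad \cK w:=\cS\dot J[w].
\]
We have $v\cdot\nabla\dot g[w]=-w\cdot\nabla g$, so $\dot J$ is a bounded map from $\cX$ to $\cJ$. The field $\cK w$ is defined on $\R^3$, and its restriction to $D$ defines a compact operator on $\cX$.

\begin{proposition}\label{lin}
For tame $u$ with $\|u-v\|\to0$, we have $\|\tilde g_u-g\|_\infty\le C\|u-v\|$ and
\[
\|\cS(\tilde g_uu)-\cS(gv)-\cK(u-v)\|=o(\|u-v\|).
\]
\end{proposition}

\begin{proof}
The first bound follows from \eqref{transport} and Lemma \ref{shadow}. Let $u_k=v+\e_kw_k$ on $D$, with $\|w_k\|=1$ and $\e_k\to0$. The fields
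\[
R_k:=\e_k^{-1}(\tilde g_{u_k}u_k-gv)-\dot J[w_k]
=\big(\e_k^{-1}(\tilde g_{u_k}-g)-\dot g[w_k]\big)v+O(\e_k)
\]
are bounded in $\cJ$, so it suffices to show that they tend to zero weakly-$*$. For a continuous field $\xi$ on $D$ and $x\in S\cap\Int D$, set
\begin{equation}\label{adef}
a_u(x):=\int_0^{t_u^+(x)}(v\cdot\xi)(\varphi_u^tx)\,dt .
\end{equation}
By \eqref{transport}, Fubini's theorem and volume preservation,
\[
\int_DR_k\cdot\xi=-\int_S(w_k\cdot\nabla g)(a_{u_k}-a_v)+O(\e_k).
\]
For almost every $x\in S$, the line of $v$ first reaches $\partial D$ away from the edges, and hence transversally. For such $x$ we have $a_{u_k}(x)\to a_v(x)$. Dominated convergence finishes the proof.
\end{proof}

\subsection{Solving the linearized equation}\label{sub:solve}

Let $\cH$ be the space of bounded $\lambda$-Beltrami fields on $\R^3$. We first describe its annihilator.

\begin{lemma}\label{dual}
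Let $\mu$ be a vector measure on $D$ that annihilates $\cH$. There is $\xi\in L^{4/3}(\R^3)$, vanishing outside $D$, such that
\[
\mu(W)=\int_D\xi\cdot(\curl-\lambda)W
\]
for every divergence-free field $W$ of class $W^{1,4}$ near $D$.
\end{lemma}

\begin{proof}
Let $A=\Gamma_0*\mu$, $\xi_0=(\curl+\lambda)A$ and $q=\lambda^{-1}\Div A$. Then $\xi_0,q\in L^{4/3}_{\rm loc}$, and $\Xi=\xi_0+\nabla q$ satisfies $(\curl-\lambda)\Xi=\mu$. Outside $D$ we have $\Xi=2\lambda\Pi A$, so for $x\notin D$ and $e\in\R^3$,
\[
\Xi(x)\cdot e=2\lambda\,\mu\big(\Pi(\Gamma_0(\cdot-x)e)\big).
\]
This vanishes by Theorem \ref{helm}, because $\Pi$ maps plane waves into $\cH$. Thus $\nabla q=-\xi_0$ outside $D$. As $\partial D$ is Lipschitz, the restriction of $q$ to $\R^3\setminus D$ has an extension $\tilde q\in W^{1,4/3}_{\rm loc}(\R^3)$. Put $\xi=\xi_0+\nabla\tilde q$. Then $\Xi=\xi+\nabla(q-\tilde q)$, where $\xi$ and $q-\tilde q$ vanish outside $D$. This gives the formula for smooth $W$, and mollification gives it in general.
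\end{proof}

\begin{proposition}\label{onto}
\emph{(i)} The field $v-\cS(gv)$ is a uniform limit on $D$ of elements of $\cH$.

\emph{(ii)} There are a finite-dimensional subspace $\cH_0\subset\cH$ and bounded linear maps $\cR:\cX\to\cX$ and $\cQ:\cX\to\cH_0$ such that $\cR=I+\cK\cR+\cQ$ on $D$.
\end{proposition}

\begin{proof}
Part (i) follows from Lemma \ref{dual} and the Hahn--Banach theorem, since $\curl-\lambda$ annihilates $v-\cS(gv)$ in $\Int D$.

For (ii), recall that the range of $I-\cK$ is closed and has finite codimension. It is therefore enough to show that a measure $\mu$ annihilating both $\cH$ and $(I-\cK)\cX$ annihilates $\cX$. Let $\xi$ be given by Lemma \ref{dual}. Let $a=a_v$ be as in \eqref{adef}, extended by zero outside $D$. By Lemma \ref{shadow} and volume preservation, $a$ is defined and lies in $L^{4/3}$ near $S$. For $w\in\cX$,
\begin{equation}\label{adj}
\mu(w)=\mu(\cK w)=\int_D\xi\cdot\dot J[w]=\int_D(g\xi-a\nabla g)\cdot w .
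\end{equation}
Take for $w$ the curl of a test field and apply Lemma \ref{dual} to the left-hand side. We find that $b:=\curl\xi$ satisfies
\begin{equation}\label{beq}
(\curl-\lambda)b=\curl(g\xi-a\nabla g),\qquad\Div b=0\qquad\text{in }\R^3 .
\end{equation}
Since $b$ has compact support, it is the Leray projection of $f\xi-a\nabla g$. In particular, $b\in L^{4/3}$.

Let $x_0\in\Int D$ be a point near $S$ whose line first reaches $\partial D$ away from the edges, at time $t_0$. Use coordinates $x=\varphi_v^{-t}(y)$, where $y$ ranges over a small disc in the exit face, centred at the exit point $y=0$, and $-t_*<t<t_1$. For $t_*>0$ small and $t_1>t_0$ close to $t_0$, the part $t>0$ of this box lies in $\Int D$ and the part $t<0$ lies outside $D$. In the box, $v=-\partial_t$ and $v\cdot(\xi+\nabla a)=0$. Since $v\cdot\nabla g=0$ as well, we have $\nabla g\times(\xi+\nabla a)=\sigma v$ for a distribution $\sigma$. Then \eqref{beq} and its divergence give
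\[
\curl b=fb+\sigma v,\qquad \Div b=0,\qquad\partial_t\sigma=b\cdot\nabla g,
\]
and $b=\sigma=0$ for $t<0$. If $b\in H^s_{\rm loc}$, then $\sigma\in H^s_{\rm loc}$ by integration in $t$, and so $b\in H^{s+1}_{\rm loc}$ by ellipticity. Thus $b$ and $\sigma$ are smooth. With $I_b:=|b|+|\nabla b|$, we obtain locally
\begin{equation}\label{volterra}
|\Delta b|(y,t)\le C\,I_b(y,t)+C\int_0^tI_b(y,t')\,dt' .
\end{equation}

Fix $t_0<t_2<t_3<t_1$. Let $\psi=-t-A_0|y|^2$, with $A_0$ so large that $\{t\ge0,\ \psi\ge-t_3\}$ is compact in the box. The function $\psi$ has no critical points. So for $\varpi=e^{\kappa\psi}$ with $\kappa$ large, H\"ormander's Carleman estimate \cite[Chapter VIII]{Hor}
\[
k\int e^{2k\varpi}(|h|^2+|\nabla h|^2)\le C\int e^{2k\varpi}|\Delta h|^2
\]
holds for all large $k$ and all smooth $h$ supported in that compact set. Apply it to $h=\chi(\psi)b$, where $\chi=1$ on $[-t_2,\infty)$ and $\chi=0$ on $(-\infty,-t_3]$. The weight decreases in $t$, so the integral operator in \eqref{volterra} is bounded on $L^2(\{\psi\ge-t_2\},e^{2k\varpi}dx)$ uniformly in $k$. Hence
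\[
(k-C)\int_{\psi\ge-t_2}e^{2k\varpi}I_b^2\le C\exp(2ke^{-\kappa t_2}).
\]
Letting $k\to\infty$ shows that $b=0$ near $x_0$.

It follows that $b=0$ almost everywhere near $S$. Away from $S$ the right-hand side of \eqref{beq} vanishes. Thus $b$ is a $\lambda$-Beltrami field on $\R^3$, hence analytic, and it has compact support, so $b=0$. Consequently $\xi=\nabla q$ for some $q\in W^{1,4/3}(\R^3)$, and we may take $q=0$ on the connected set $\R^3\setminus D$. Now \eqref{adj} gives $\mu(w)=\int\nabla q\cdot\cE\dot J[w]=0$ for all $w\in\cX$.
\end{proof}

\section{Constructing the guide field}\label{sec:guide}

In Section \ref{sub:model} we write down an approximate $\lambda$-Beltrami field on a closed set $E\supset D$. We replace it by an exact entire one in Section \ref{sub:exact}. In Section \ref{sub:capture} we show that it steers lines in a way that survives large perturbations.

From now on the parameters are chosen in the order $M,r_0,Z,\e,\tau$. Here $r_0$ and $\e$ are small, while $M$, $Z$ and $\tau$ are large. Constants $C,c$ depend only on $v$, $f$, $\lambda$, $D$ and the pipes. Constants $C_*$ may also depend on $M,r_0,Z$. The symbol $o(1)$ refers to $\tau\to\infty$. We fix a smooth nonincreasing function $\zeta$ with $\zeta=1$ on $(-\infty,1]$ and $\zeta=0$ on $[2,\infty)$.

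\subsection{Prisms and funnels}\label{sub:model}

Put $\delta=\tau^{-1/2}$ and $s_0=\delta+Z/\tau$. Let $F_j'$ be the set of points of $F_j$ at distance at least $\rho$ from $\partial F_j$. We let $\rho=\rho(\tau)$ tend to zero so slowly that $\rho$, and the distance from each $\Psi_j(F_j'\times[0,\infty))$ to the other pipes, are large compared with $\delta$. The \emph{prism} over an active face is the set $F_j'+[0,s_0]n_j$. The prisms are disjoint and meet $D$ only along their bases. Let $D^+$ be the union of $D$ and the prisms.

Take coplanar unit vectors $k_1,k_2,k_3$ with $k_1+k_2+k_3=0$, and let
\[
V(Y):=\tfrac13\sum_{i=1}^3\cos(k_i\cdot Y),\qquad Y\in\R^2 .
\]
Then $\Delta V=-V$ and $\nabla V=-Y/2+O(|Y|^3)$. At a critical point the three numbers $\sin(k_i\cdot Y)$ are equal, which shows that the critical values are $1$, $-\frac13$ and $-\frac12$. The maximum is attained on the period lattice.

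Over an active face, use positively oriented Cartesian coordinates $(x',s)$, where $s$ is the height along $n_j$. Set $z=\tau(s-\delta)$ and $\tau'=(\tau^2+\lambda^2)^{1/2}$. The field $A=\tau'^{-2}e^zV(\tau'x')n_j$ solves $(\Delta+\lambda^2)A=0$. Hence
\begin{equation}\label{P0}
P_0:=\curl(\curl+\lambda)A
=e^z\Big(Vn_j+\frac\tau{\tau'}\nabla V+\frac\lambda{\tau'}\nabla V\times n_j\Big)
\end{equation}
is a $\lambda$-Beltrami field, where $V$ and $\nabla V$ are evaluated at $\tau'x'$.

Replace $a_j$ in \eqref{pipe} by $(1-\zeta(t/2\delta))a_j$. The modified pipes are normal to the faces for $t\le2\delta$, lie within $C\delta$ of the original ones, and are uniformly bi-Lipschitz. Consider the points $x'\in F_j$ with $V(\tau'x')=1$ whose distance from $\partial F_j$ is at least $3\rho/2$. An \emph{axis} is the curve $\gamma$ of the modified pipe that starts at such a point, parametrized by arc length $s$. Distinct axes are at distance at least $c/\tau$, and $|\gamma^{(k)}|\le C_k\tau^{k-1}$ for $k\ge1$. Near an axis we write $x=\gamma(s)+y$, with $y$ orthogonal to $\bt=\gamma'(s)$ and expressed in a parallel normal frame.

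Define the strength $m(s)$ of the guide field by
\[
m(\delta)=1,\qquad m'/m=1+(\tau-1)\,\zeta(z-9\log\tau).
\]
Thus $m=e^z$ and $m'=\tau m$ as long as $m\le\tau^9$. For $s\ge\delta$ we have
\begin{equation}\label{m}
\max(m,\tau m^{8/9})\le m'\le\tau m,\qquad |m^{(k)}|\le C_k\tau^km,
\end{equation}
and $m\ge\tau^9e^{s-1}$ for $s\ge2\delta$. The \emph{funnel} about an axis is the set
\[
\{s\ge s_0,\ |y|\le R(s)\},\qquad R(s):=r_0\tau^{-1}\big(e^{-Z}m(s)\big)^{-1/4}.
\]
Its base is a disc in the top of the prism. We take $r_0$ so small that the tubes of radius $4r_0/\tau$ about the axes are embedded and lie at mutual distance at least $c/\tau$. Let $E$ be the union of $D^+$ and the funnels.

\begin{lemma}\label{taylor}
Near each axis there is a smooth field $X$, equal to $P_0$ where $m\le\tau^8$, such that for $s\ge\delta$ and $|y|\le4r_0/\tau$,
\begin{equation}\label{Xform}
X=m\bt+O(m\tau|y|),\qquad X\cdot y=-\tfrac12m'|y|^2+O(m\tau^2|y|^3).
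\end{equation}
Moreover, the errors $F=(\curl-\lambda)X$ and $G=\Div X$ satisfy
\begin{equation}\label{Xerr}
|\nabla^kF|+|\nabla^kG|\le C\tau^{k+1}m\,(\tau|y|)^{24-k},\qquad 0\le k\le4 .
\end{equation}
\end{lemma}

\begin{proof}
With $\chi=\zeta(z-8\log\tau)$, start from
\[
X=\chi P_0+(1-\chi)\Big(m\nabla s-\tfrac12m'y+\tfrac\lambda2m\,\bt\times y\Big).
\]
Where $\chi\neq0$ the axis is straight and $m=e^z$. The two fields being interpolated satisfy \eqref{Xform} there, equal $m\bt$ on the axis, and solve both equations on the axis. The second one has these properties for all $s\ge\delta$. So $X$ satisfies \eqref{Xform}, and $F$ and $G$ vanish on the axis.

Suppose that $F$ and $G$ are $O(|y|^k)$ with $k\ge1$, and let $F_k,G_k$ be their Taylor terms of degree $k$ in $y$. The identity $\Div F=-\lambda G$ gives $\Div_yF_k^\perp=0$, where $\perp$ denotes the component normal to $\bt$. Add to $X$ a field $Q$ that is a homogeneous polynomial of degree $k+1$ in $y$. This changes $F_k$ and $G_k$ by
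\[
\nabla_y(Q\cdot\bt)\times\bt+(\operatorname{rot}_yQ^\perp)\,\bt\qquad\text{and}\qquad\Div_yQ^\perp ,
\]
respectively. A divergence-free planar polynomial field has a stream function, and the rotation and divergence of a planar polynomial field can be prescribed freely. So a fixed linear map produces, for each $s$, a polynomial $Q$ that cancels $F_k$ and $G_k$. It vanishes where $m\le\tau^8$.

We do this for $k=1,\dots,23$. After dilation by the factor $\tau$, the curvature of the axis and all its derivatives are bounded, and so is $\lambda/\tau$. By \eqref{m}, every coefficient and each of its derivatives is then $O(m)$. This proves \eqref{Xerr}. The corrections have degree at least two, so \eqref{Xform} is preserved.
\end{proof}

We now define a smooth field $X$ on a neighbourhood of $E$. It is zero near $D$. It is $\pm(1-\zeta(4s/\delta))P_0$ near a prism, and $\pm$ the field of Lemma \ref{taylor} near a funnel. The sign is $+$ for outflow faces and $-$ for inflow faces.

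\subsection{Approximating the model by an entire Beltrami field}\label{sub:exact}

\begin{proposition}\label{guide}
For all large $\tau$ there is a smooth $\lambda$-Beltrami field $P$ on $\R^3$ with $\sup_E|P-X|=o(1)$.
\end{proposition}

\begin{proof}
With $F$ and $G$ as in Lemma \ref{taylor},
\[
(\Delta+\lambda^2)X=\nabla G-(\curl+\lambda)F,\qquad
\Pi X=X+\frac{(\curl+2\lambda)F}{2\lambda^2}.
\]
Near the prisms, $F$ and $G$ are supported in $\delta/4\le s\le\delta/2$, where their $C^4$ norms are $O(\tau^Ce^{-\tau\delta/2})$. Near the funnels they are supported where $m\ge\tau^8$.

Multiply $(\Delta+\lambda^2)X$ by a lateral cutoff at scale $\delta$ near each prism, and by $\zeta(|y|/2R)$ near each funnel. We obtain a smooth field $H$ on $\R^3$ that equals $(\Delta+\lambda^2)X$ near $E$. On the support of the second cutoff, $\tau|y|\le C_*m^{-1/4}$. Hence \eqref{Xerr} bounds $H$ and its first three derivatives there by $C_*m^{-2}\le C_*\tau^{-8}e^{-s}$. So $H$ is $o(1)$ in $C^2\cap W^{2,1}$, and $\Gamma_0*H$ is $o(1)$ in $C^2(\R^3)$. The field $Y_0=X+\Gamma_0*H$ solves the Helmholtz equation near $E$, and $\sup_E|\Pi Y_0-X|=o(1)$.

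It remains to approximate $Y_0$ in $C^2(E)$ by an entire solution $Y$, for then $P=\Pi Y$ will do. We follow the proof of Arakelian's theorem by Rosay and Rudin \cite{RR}. Let $\Omega_1\Subset\Omega_2\Subset\cdots$ be closed cubes that exhaust $\R^3$, so large that the axes are vertical outside $\Omega_1$. Put $E_0=E$ and $E_k=E\cup\Omega_k$. The compact set $L_k=E_k\cap\Omega_{k+2}$ deformation retracts onto $D$ if $k=0$, and onto $\Omega_k$ otherwise. By Alexander duality its complement is connected.

Suppose that $Y_k$ is a solution near $E_k$. By Theorem \ref{helm}, there are entire solutions $Y'$ arbitrarily close to $Y_k$ in $C^4$ on a fixed neighbourhood of $L_k$. Take a cutoff $\chi$ equal to $1$ near $\Omega_{k+1}$ and supported in $\Int\Omega_{k+2}$. Then $\chi Y'+(1-\chi)Y_k$ is defined near $E_{k+1}$. Its image under $\Delta+\lambda^2$ agrees near $E_{k+1}$ with a field $H'$ that is supported in a fixed compact set and is as small as we please in $C^2$. So
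\[
Y_{k+1}=\chi Y'+(1-\chi)Y_k+\Gamma_0*H'
\]
is a solution near $E_{k+1}$, and we can arrange that $\|Y_{k+1}-Y_k\|_{C^2(E_k)}\le2^{-k}/\tau$. The limit $Y$ has the required properties.
\end{proof}

\subsection{Capturing the field lines}\label{sub:capture}

Set $\Lambda=M$ on $D^+$, and $\Lambda=m^{1/2}$ on the rest of $E$. We require that $e^{Z/2}\ge M$.

\begin{proposition}\label{capture}
Given $M$, one can choose $r_0$ and then $Z$ so that the following holds for large $\tau$. Let $u=P+W$, where $W$ is tame and $|W|\le\Lambda$ on $E$, and consider an outflow face.
\begin{enumerate}
\item[(i)] Suppose that a line runs inside the prism from its base to its top, and first reaches the top at distance at least $2\rho$ from the edges. Then it does so transversally, in the interior of the base of a funnel.
\item[(ii)] A line that enters a funnel stays in it and tends to infinity. In the funnel, $|u-m\bt|\le m/10$ and $m/2\le\dot s\le5m/4$.
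\end{enumerate}
The same holds for inflow faces with time reversed.
\end{proposition}

\begin{proof}
We begin with (ii). In a funnel, $|u-X|\le2m^{1/2}$. The bounds on $u$ and $\dot s$ follow from \eqref{Xform} if $r_0$ is small and $Z$ is large. On the wall $|y|=R$ we have $R'=-m'R/4m$, and so
\[
\frac d{dt}\big(|y|-R\big)\le-\tfrac12m'R+\tfrac5{16}m'R+Cm\tau^2R^2+2m^{1/2}.
\]
We compare the last two terms with $m'R$. The ratio $m\tau^2R^2/(m'R)$ is at most $r_0$ where $m\le\tau^9$. Elsewhere, by \eqref{m}, it is at most $C_*m^{1/9-1/4}=o(1)$. Again by \eqref{m},
\[
\frac{m^{1/2}}{m'R}\le r_0^{-1}e^{-Z/4}\,m^{\frac12-\frac89+\frac14}\le r_0^{-1}e^{-Z/4}.
\]
So the derivative is negative if $r_0$ is small and $Z$ is large. This proves (ii).

For (i), use the variables $Y=\tau'x'$ and $z$, and divide the velocity by $\tau e^z$. By \eqref{P0}, for $0\le z\le Z$,
\[
\big|(\dot Y,\dot z)-(\nabla V,V)\big|\le C(M+1)e^{-z}+o(1).
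\]
Choose $\kappa\in(0,\frac12)$ so that $\{V\ge1-\kappa\}$ lies within $r_0/2$ of the lattice. On $\{-\frac14\le V\le1-\kappa\}$ we have $|\nabla V|\ge c_0$ for some $c_0\in(0,\frac14)$. Put $L=8c_0^{-2}$. Take $Z\ge L$ so large that the above error is less than $c_0/2$ for $z\ge Z-L$.

Consider the last time at which $z=Z-L$ before the line first reaches $z=Z$. At that time $\dot z\ge0$, so $V>-\frac14$. Afterwards $\dot V\ge c_0^2/2$ whenever $-\frac14\le V\le1-\kappa$. Hence $V\ge1-\kappa$ from time $4c_0^{-2}$ on. Since $|\dot z|\le2$, the line cannot reach the top earlier. It therefore arrives with $\dot z>0$ and within $r_0/2\tau'$ of a lattice point. That point carries a funnel, because $s_0=o(\rho)$.
\end{proof}

\section{Constructing the global force-free field}\label{sec:fixed}

We now attach a current to each admissible perturbation of $P$, estimate the field that this current generates, and find a fixed point. Let $\cW$ be the convex set of tame fields $W$ such that
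\[
\|W-v\|\le\e,\qquad |W|\le\Lambda\ \text{ on }E .
\]
For $W\in\cW$ we write $u=P+W$. Since $\|P\|=o(1)$, we have $\|u-v\|\le2\e$. For small $\e$, Lemma \ref{shadow} applies, and $u$ crosses each active face in the same direction as $v$. Also $|u|\le C_*$ on $D^+$. All the estimates below are uniform in $W\in\cW$.

\subsection{The current carried by the captured lines}

Some lines stall in a prism or pass near an edge, and we switch off the current on these. Choose a smooth function $\beta\ge0$ such that $\beta\ge\delta^{-1/2}$ on the prisms, $\beta\ge\rho^{-3/2}$ within $3\rho$ of the edges, and
\[
\int_{D^+}\beta\le C(\delta^{1/2}+\rho^{1/2}).
\]
Choose also a smooth function $\theta$ with values in $[0,1]$, which vanishes within $3\rho$ of the edges and equals $1$ beyond distance $4\rho$.

Let $F_-$ be the union of the inflow faces. For $x\in F_-$ at distance more than $2\rho$ from the edges, let $c_u(x)\in[0,\infty]$ be the time integral of $\beta$ along the maximal arc of the line through $x$ in $\Int D^+$. This function is lower semicontinuous in $(x,u)$. Hence
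\[
\Sigma_u:=\{x\in S\cap F_-\cap\supp\theta:\ c_u(x)\le2\}
\]
is compact. We call the lines through $\Sigma_u$ \emph{captured}. Define $g_u$ to be equal to $g(x)\theta(x)\zeta(c_u(x))$ on the line through $x\in\Sigma_u$, and to zero off the captured lines. Put $J_u:=g_uu$.

\begin{lemma}\label{current}
\begin{enumerate}
\item[(i)] A captured line runs successively through a funnel, a prism, $D$, a prism and a funnel. It enters $D$ at $x_-\in\Sigma_u$, leaves it at a point $x_+$ of an outflow face, and has length at most $C_*\delta^{1/2}$ in the prisms.
\item[(ii)] The set of $x\in S\cap F_-$ at which $g_u\neq g$ has flux $o(1)$.
\item[(iii)] The function $g_u$ is locally H\"older continuous, $|g_u|\le\max_D|g|$, and $\Div J_u=0$. If $u$ is locally of class $C^1$, or $C^{k,\alpha}$ with $k\ge1$, then so is $g_u$.
\item[(iv)] If $W_k\to W$ locally uniformly in $\cW$, then $g_{u_k}\to g_u$ pointwise.
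\end{enumerate}
\end{lemma}

\begin{proof}
Follow the arc in $\Int D^+$ through a point $x\in S\cap F_-\cap\supp\theta$. By Lemma \ref{shadow}, it reaches $\partial D$ again at an active face. If it then enters a prism, this is the prism of an outflow face, and the arc cannot cross that face backwards. In negative time it stays in the prism over $x$, for the same reason. So the arc meets $F_-$ only once, and distinct points $x$ give disjoint arcs. Therefore
\[
\int_{S\cap F_-\cap\supp\theta}c_u\,|u\cdot n|\,dA\le\int_{D^+}\beta=o(1).
\]
The part of $F_-$ within $4\rho$ of the edges has flux $O(\rho)$. Chebyshev's inequality now gives (ii).

If $c_u(x)\le2$, the arc spends a time at most $2\delta^{1/2}$ in the prisms. It also stays at distance at least $2\rho$ from the edges, since otherwise $c_u(x)\ge\rho^{-1/2}/C_*$. So it leaves $D^+$ in both time directions through the tops of the prisms. Proposition \ref{capture} gives (i).

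By (i) and Proposition \ref{capture}, both exits from $D^+$ are transverse. Thus near $\Sigma_u$ the function $c_u$ has the regularity of the flow and depends continuously on $u$. The time that a captured line needs to go from $\Sigma_u$ to a given bounded set is bounded, so the union of the captured lines is closed. Near a point of this union, $g_u$ is the composition of $g\theta\zeta(c_u)$ with the projection onto $F_-$ along the lines. This proves the regularity statements in (iii). The current is divergence-free because $g_u$ is invariant under a volume-preserving flow.

The same local description gives (iv) at points of captured lines of $u$. Suppose now that a point lies on captured lines of infinitely many $u_k$. Then a subsequence of their entry points converges, and the limit is in $\Sigma_u$ by lower semicontinuity. So the point lies on a captured line of $u$. This gives (iv) at the remaining points.
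\end{proof}

\subsection{Estimating the field of the current}

The next estimate is what allows us to handle the nonlinearity far from $D$. It is important that its constant $C_1$ does not depend on the parameters.

\begin{proposition}\label{self}
There is $C_1$, independent of $M,r_0,Z,\e$, such that
\begin{align}
|\cB J_u|&\le C_1\log(2+|x|)+o(1)\Lambda\quad\text{on }E,\label{self1}\\
\|\cB J_u-\cS(\tilde g_uu)\|&=o(1).\label{self2}
\end{align}
\end{proposition}

\begin{proof}
Let $\Phi$ be the flux measure on $F_-$, and let $\ell_x$ be the line through $x$. Then
\begin{equation}\label{super}
J_u=\int_{\Sigma_u}g_u(x)\,[\ell_x]\,d\Phi(x).
\end{equation}
We have $|J_u|\le C$ on $D$ and $|J_u|\le C_*$ on the prisms, whose volume is $O(\delta)$. These two regions contribute at most $C+C_*\delta^{1/3}$ to $\int|J_u(x')||x-x'|^{-2}dx'$.

For $x\in E$, let $A(r)$ be the integral of $|J_u|$ over the part of $B(x,r)$ in the funnels. With $d=\delta^{1/4}$, we claim that
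\begin{equation}\label{A}
\begin{aligned}
A(r)&\le C_*\Lambda(x)^2r^3&&\text{for }r\le c/\tau,\\
A(r)&\le C_*\,r\,(r+\tau^{-1})^2&&\text{for all }r,\\
A(r)&\le Cr\min(r^2,1)&&\text{for }r\ge d .
\end{aligned}
\end{equation}
The first bound holds because $|J_u|\le Cm$ in the funnels, and $m\le C_*\Lambda(x)^2$ at their points within $c/\tau$ of $x$.

For the other two we use \eqref{super}. By Proposition \ref{capture}(ii), the part of a line in a funnel has length at most $Cr$ in any ball of radius $r$. The ball $B(x,r)$ meets at most $C(1+\tau r)^2$ funnels, and each of them carries a flux at most $C_*\tau^{-2}$. This gives the second bound.

Now let $r\ge d$. The pipes are uniformly bi-Lipschitz and Lemma \ref{current}(i) holds. So the captured lines that meet $B(x,r)$ in a funnel over $F_j$ cross $F_j$ inside a set of diameter $Cr$. Since $|u|\le C$ on $F_j$, their flux is at most $C\min(r^2,1)$. This proves the third bound.

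The funnels contribute $2\int_0^\infty A(r)r^{-3}dr$ to the integral above. By \eqref{A}, the range $r\le c/\tau$ gives at most
\[
C_*\int_0^\infty\min\big(\Lambda(x)^2,(\tau r)^{-2}\big)\,dr\le C_*\Lambda(x)/\tau .
\]
The range $c/\tau\le r\le d$ gives at most $C_*d$, and the range $r\ge d$ gives at most $C$. In \eqref{kernel}, the term $r^{-1}$ is needed only for $x'$ below $x$ with $1\le|x-x'|\le C(1+|x|)$. There it contributes at most $C\log(2+|x|)$. This proves \eqref{self1}.

We turn to \eqref{self2}. By \eqref{ext}, the field $\cE(\tilde g_uu)$ is a superposition, with respect to $g\,d\Phi$, of curves made of three pieces. These are the curve $\Psi_i(x_-,\cdot)$ traversed backwards, the arc from $x_-$ to $x_+$, and the curve $\Psi_j(x_+,\cdot)$. By Lemma \ref{current}(ii), this weight differs from the one in \eqref{super} by $o(1)$ in total variation. Each captured line is uniformly $o(1)$-close, as a parametrized curve, to the corresponding three-piece curve. Both have bounded length in bounded sets. Hence $J_u-\cE(\tilde g_uu)\to0$ as distributions, uniformly on bounded sets of test fields.

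Finally, let $x\in D$ and split the kernel of $\cB$ smoothly according to the size of $|x-x'|$. For both currents, the part $|x-x'|\le2\eta$ contributes at most $C_*\eta+o(1)$, by the estimates above. The part $|x-x'|\ge1/\eta$ contributes at most $C\eta$, by \eqref{kernel} and \eqref{A}. The remaining part is a test field that ranges over a bounded set. Since $\eta$ is arbitrary, \eqref{self2} follows.
\end{proof}

\subsection{The fixed point argument}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{Sbound}, we may enlarge $C_1$ so that $|\cS(gv)|\le C_1\log(2+|x|)$ on $\mathcal C$. Choose $M$ so that
\begin{equation}\label{M}
\|v\|+\|\cS(gv)\|+2+(C_1+1)\log(2+|x|)\le M/2
\end{equation}
for all $x$ within unit distance of $D$. Then fix $r_0$ and $Z$ as in Proposition \ref{capture}. Given a small $\e$, Proposition \ref{onto}(i) provides $G_0\in\cH$ with
\[
\|G_0+\cS(gv)-v\|\le\e^2 .
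\]
Note that $G_0$ does not depend on $\tau$.

For $W\in\cW$, let $w=(W-v)|_D\in\cX$, and define
\begin{align*}
\mathfrak r&:=\big(G_0+\cB J_u-v-\cK w\big)\big|_D\in\cX,\\
\cT W&:=G_0+\cB J_u+\cK(\cR\mathfrak r-w)+\cQ\mathfrak r .
\end{align*}
The field $\cT W$ is tame. By Proposition \ref{onto}(ii),
\begin{equation}\label{onD}
\cT W-v=\cR\mathfrak r\quad\text{on }D .
\end{equation}

We claim that $\cT$ maps $\cW$ into itself. On $D$ we have $u-v=w+P$, and so
\[
\mathfrak r=\big(G_0+\cS(gv)-v\big)+\big(\cB J_u-\cS(\tilde g_uu)\big)
+\big(\cS(\tilde g_uu)-\cS(gv)-\cK(u-v)\big)+\cK P .
\]
The first and third terms are small compared with $\e$ as $\e\to0$, by the choice of $G_0$ and Proposition \ref{lin}. For fixed $\e$, the second and fourth terms tend to zero as $\tau\to\infty$, by \eqref{self2} and Proposition \ref{guide}. Thus $\|\cR\mathfrak r\|\le\e$ and $\|\mathfrak r\|\le\e$ if $\e$ is small and $\tau$ is large. By \eqref{onD}, $\|\cT W-v\|\le\e$.

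Next, \eqref{Sbound} and \eqref{self1} give
\[
|\cT W|\le|G_0|+(C_1+1)\log(2+|x|)+o(1)\Lambda\quad\text{on }E .
\]
Within distance $3\delta$ of $D$, continuity gives $|G_0|\le\|v\|+\|\cS(gv)\|+2$ for large $\tau$. There the right-hand side is at most $\Lambda$, by \eqref{M}. On the rest of $E$ we have $s\ge2\delta$ and $\Lambda^2\ge\tau^9e^{s-1}$, while $G_0$ is bounded and $|x|\le C+s$. So $|\cT W|\le\Lambda$ on $E$, which proves the claim. The same estimates show that $G_0+\cS(gv)\in\cW$, so $\cW$ is not empty.

Now fix $\tau$. On each ball, $J_u$ is bounded independently of $W$. By \eqref{A}, so are $\cT W$ and $\curl\cT W$. The elements of $\cW$ that satisfy these bounds form a nonempty convex set, which is compact for locally uniform convergence and is mapped into itself by $\cT$. The map $\cT$ is continuous on this set. This follows from Lemma \ref{current}(iv) and dominated convergence, the tails of the integrals being uniformly small by \eqref{kernel} and \eqref{A}. The Schauder--Tychonoff theorem gives a fixed point $W$.

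For the fixed point, \eqref{onD} says that $w=\cR\mathfrak r$. Hence
\[
u=P+G_0+\cQ\mathfrak r+\cB J_u .
\]
The first three terms are $\lambda$-Beltrami fields on $\R^3$, and therefore
\[
\curl u=(\lambda+g_u)u,\qquad\Div u=0\qquad\text{in }\R^3 .
\]
By Lemma \ref{current}(iii), $g_u$ is locally H\"older continuous, so $u\in C^1$ by Schauder estimates. Then $g_u\in C^1$, and so $u$ is locally $C^{1,\alpha}$. If $u$ is locally $C^{k,\alpha}$, then so is $g_u$, and $u$ is locally $C^{k+1,\alpha}$. Thus $u$ and $g_u$ are smooth.

It remains to prove convergence. We have $\|u-v\|\le2\e$ and $|g_u|\le\max_D|g|$. By Proposition \ref{lin}, Lemma \ref{shadow} and Lemma \ref{current}(ii),
\[
\|g_u-g\|_{L^1(D)}\le C\e+o(1).
\]
Let $\e\to0$, with $\tau$ large in terms of $\e$. The factors $\lambda+g_u$ stay uniformly bounded on $\R^3$ and converge to $f$ in $L^p(D)$ for all $p<\infty$. Hence $\curl u\to\curl v$ in $L^p(D)$. Interior elliptic estimates give $u\to v$ in $W^{1,p}(O)$ for any open set $O$ with $K\subset O\Subset\Int D$. By Lemma \ref{shadow}, $g_u$ eventually vanishes near any given compact subset of $O\setminus S$. There $u-v$ is a $\lambda$-Beltrami field, so the convergence holds in $C^\infty$.
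\end{proof}

\begin{remark}\label{rem:C1}
The factor is reset to $\lambda$ on the lines that are not captured. These fill a set of small volume, but they can pass through $K$. For instance, neighbouring lines may enter different funnels, and then some line between them enters neither. Our factors therefore need not converge uniformly. We do not know whether Theorem \ref{main} holds with convergence in $C^1$.
\end{remark}

\begin{remark}\label{rem:trap}
The hypothesis on trapped points enters through Lemma \ref{shadow}, which makes the transport operator $\dot g$ bounded and allows $f$ to be prescribed where the lines enter $D$. If $f$ varies across a family of invariant tori, then the approximating factors must satisfy a recurrence condition that our scheme does not address. This is close to Grad's problem on the existence of asymmetric equilibria with nested tori; see \cite{EPP} for recent constructions. We leave this case open, as well as the Runge problem for steady Euler flows with nonconstant Bernoulli function.
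\end{remark}

\end{document}
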